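\documentclass[11pt]{article}
\usepackage[textwidth=16cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\sect}[1]{Sec.~\ref{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Trapping reaction behind a barrier of given height:\\ the sharp extinction threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a growing population that diffuses in a potential and is removed by a partially absorbing trap dividing its habitat. For the square double well in one dimension, the trapping rate needed for extinction is known. We determine how large this threshold can be when only the height of the potential is given. The bound holds in every dimension, for every shape of the potential and of the trap, and for linear as well as logistic growth. It is given by one Riccati equation, and a square barrier around the trap attains it in a box, in a harmonic confinement and in a ball. For the box we find the smallest and the largest threshold in closed form, and we show that an explicit square double well bounds the survival probability of any symmetric potential at all times. The limit of a perfect trap gives the optimal form of the Holley--Stroock bound on the relaxation rate, for strongly convex confinement and for convex domains.
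\end{abstract}

\section{Introduction}
In the trapping reaction $A+T\rightarrow T$ a diffusing particle is removed on contact with a trap. Its kinetics depends strongly on geometry. The decay is algebraic near a single trap on a line and follows a stretched exponential among random traps \cite{hav,donsker}. A confining potential makes it exponential, as has been worked out for a harmonic well \cite{spend}. If the particles also multiply, extinction is decided by comparing the growth rate with the lowest decay rate \cite{cc}.

Bagarti and Kundu \cite{bk} applied this to predation localized between two habitats. They solved the square double well with a point trap on its barrier. From an expansion at small growth rate they obtained a threshold trapping rate for linear growth. They treated logistic growth perturbatively and a quartic well numerically, and proposed other shapes and several connecting routes for further study. For any one given potential on a line, the exact threshold follows from Sturm--Liouville theory. This requires the whole profile of the potential, which for a habitat is rarely known.

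Bounds that use less information have a long history. Bossel \cite{bossel} and Daners \cite{daners} showed that, without a potential, the ball has the slowest decay among domains of given volume with a partially absorbing boundary. This has been extended to the harmonic potential \cite{cg} and, recently, to other fixed radial weights \cite{cwz,dtt}. Hamel and Russ \cite{hr} treated an unknown force of bounded strength at large trapping rate, a class that excludes square wells. For an unknown potential of bounded height $V_0$, the standard tool is the perturbation argument of Holley and Stroock \cite{hs}, which divides the decay rate by $e^{V_0}$. To our knowledge, optimal results of this kind have been confined to one dimension. Piccinini and Spagnolo \cite{ps} found the smallest relaxation rate on a circle without a trap, and Chupeau et al.\ \cite{chupeau} found the potential of bounded height with the shortest mean first passage time.

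In this paper we obtain the optimal bound on the extinction threshold for a potential of given height, in any dimension and at finite trapping rate. The model is set up in \sect{model}. In \sect{single} we bound the survival probability of a single particle and find the potential with the slowest decay. The main result, Theorem~\ref{main}, is derived in \sect{growth}. In \sect{explicit} we evaluate it, compare it with the earlier bounds and apply it to relaxation between the wells.

\section{Reaction-diffusion equations}
\label{model}
The particles move in a Lipschitz domain $M\subset\R^d$ with reflecting walls, or in all of $\R^d$. We set the diffusion coefficient and $k_BT$ equal to one and write the potential as $U+V$. The \emph{confinement} $U$ is continuous and bounded below. The \emph{landscape} $V$ is any Borel function with
\begin{equation}
0\le V\le V_0,\qquad V_0>0 .
\label{height}
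\end{equation}
We use the notation
\[
z=e^{V_0},\qquad \rho=e^{V_0-V}\in[1,z],\qquad d\mu=e^{-U}dx,\qquad d\sigma=e^{-U}dA,
\]
where $dA$ is surface measure, which counts points when $d=1$.

The trap is a Lipschitz hypersurface $\Sigma$ with $\sigma(\Sigma)<\infty$. It divides $M$ into two open sets $\Omega_1,\Omega_2$ of volumes $v_i=\mu(\Omega_i)$. We also allow an \emph{enclosed} habitat, where the particles live in $\Omega_1$ alone and $\Sigma$ is its partially absorbing border. We assume that $e^{-U/2}$ is integrable over the habitat. The density obeys
\begin{equation}
\partial_tu=\nabla\cdot\big(\nabla u+u\nabla(U+V)\big)-\kappa\,\delta_\Sigma\,u+F(u).
\label{rd}
\end{equation}
Since $V$ may jump, we put $u=e^{-U}\rho f$ and read \eq{rd} in the weak sense,
\begin{equation}
\frac{d}{dt}\ip{f,g}=-Q(f,g)+\int F(u)\,g\,dx,
\label{weak}
\end{equation}
where
\[
\ip{f,g}=\int\rho fg\,d\mu,\qquad
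Q(f,g)=\int\rho\,\nabla f\cdot\nabla g\,d\mu+\kappa\int_\Sigma\rho fg\,d\sigma .
\]
Trial functions are bounded and Lipschitz, or limits of such functions in the energy norm. The initial value of $f$ lies between two positive constants. The case $f=1$ is thermal equilibrium.

The confinement enters only through an isoperimetric inequality,
\begin{equation}
\sigma(\partial E\cap M)\ge I(\mu(E))\qquad\text{for all open }E\subset M\text{ with }0<\mu(E)<\mu(M).
\label{iso}
\end{equation}
Here $I$ is positive and continuous, and $I(v)/v$ is nonincreasing. We have three examples in mind.
\begin{enumerate}
\item[(i)] \emph{Box.} $M=(-\beta,\beta)$, $U=0$ and $I=1$.
\item[(ii)] \emph{Strongly convex confinement.} $M=\R^d$, $U$ is smooth with $\mathrm{Hess}\,U\ge K>0$, and $\mu(M)=1$. By the theorem of Bakry and Ledoux \cite{bl}, \eq{iso} holds with $I(v)=\sqrt K\varphi(q_v)$, where $\varphi$ is the standard normal density and $q_v$ its $v$-quantile. For harmonic $U=K|x|^2/2+\mathrm{const}$, half-spaces give equality.
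\item[(iii)] \emph{Enclosed habitat.} $M=\R^d$, $U=0$ and $I(v)=d\,\omega_d^{1/d}v^{1-1/d}$, where $\omega_d$ is the volume of the unit ball. Balls give equality.
\end{enumerate}

{\it Application to ecology:} The trap may be a river or a road along which prey are taken, and $U$ describes their home range. The landscape $V$ collects terrain and avoidance behavior. It can have any number of wells and any number of routes across the trap. \eq{height} says only that these effects change the equilibrium density between two places by at most a factor $z$.

\section{Trapping of a single particle}
\label{single}
In this section $F=0$, and $S(t)=\int u(x,t)\,dx\big/\!\int u(x,0)\,dx$ is the survival probability.

\subsection{Survival probability}
We begin with the box, a trap at the origin and an even landscape. Define
\begin{equation}
Z=\int_0^\beta\rho\,dx,\quad R=\int_0^\beta\frac{dx}{\rho},\qquad
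L=\frac{z(Z-R)}{z^2-1},\quad \alpha=\frac{z^2R-Z}{z^2-1}.
\label{aL}
\end{equation}
Both $L$ and $\alpha$ are nonnegative. Since $\rho+z/\rho\le1+z$, we also have $\alpha+L=(Z+zR)/(1+z)\le\beta$. Let $S_\square$ refer to the square double well with $V=V_0$ for $|x|\le\alpha$, $V=0$ for $\alpha<|x|<\alpha+L$, and walls at $\pm(\alpha+L)$. This is the geometry solved in \cite{bk}.

\begin{theorem}
\label{alltime}
If both systems start from equilibrium, then $S(t)\le S_\square(t)$ for all $t\ge0$ and all $\kappa>0$.
\end{theorem}

\begin{proof}
Label the given system by 1 and the square well by 2. By \eq{aL}, $zL+\alpha=Z$ and $L/z+\alpha=R$, so the two systems have the same $Z$ and $R$. As in the theory of strings \cite{kk}, we use as coordinate the equilibrium mass $m\in[0,Z]$ between a point $x>0$ and the wall. Then
\[
\partial_tf_i=-\partial_mj_i,\qquad j_i=-\rho_i^2\,\partial_mf_i,\qquad j_i|_{m=0}=0,\qquad j_i|_{m=Z}=b_if_i|_{m=Z},
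\]
with $b_1=\kappa\rho(0)/2\ge b_2=\kappa/2$. Initially $f_i=1$. The evolution preserves order and $f_i\le1$, so $f_i(t+s)\le f_i(t)$. Hence each $j_i$ is nonnegative and nondecreasing in $m$.

Put $C(\tau)=\int_0^Zf_1(m,\tau)f_2(m,t-\tau)\,dm$. Then $C(0)=ZS_\square(t)$ and $C(t)=ZS(t)$. Integrating by parts twice gives
\[
C'(\tau)=\int_0^Z\Big(\frac1{\rho_1^2}-\frac1{\rho_2^2}\Big)j_1j_2\,dm+\Big(\frac1{b_1}-\frac1{b_2}\Big)j_1j_2\Big|_{m=Z}
=\int_0^Z\Delta(m)\,\partial_m(j_1j_2)\,dm,
\]
where
\[
\Delta(m)=\int_m^Z\Big(\frac1{\rho_1^2}-\frac1{\rho_2^2}\Big)dm'+\frac1{b_1}-\frac1{b_2}.
\]
The integrand here is nonnegative for $m'<zL$, where $\rho_2=z$, and nonpositive for $m'>zL$, where $\rho_2=1$. Its integral over $[0,Z]$ is $R-R=0$. Therefore $\Delta\le0$, and so $C'\le0$.
\end{proof}

\subsection{Long time behavior}
We return to general $d$. The decay rate is
\[
\Lambda(\kappa)=-\lim_{t\to\infty}\frac{\log S(t)}{t}=\inf_f\frac{Q(f,f)}{\ip{f,f}} .
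\]
Indeed, the spectral theorem gives $S\le Ce^{-\Lambda t}$. Positivity and Jensen's inequality give $S\ge c_\psi\exp(-tQ(\psi,\psi)/\ip{\psi,\psi})$ for every bounded trial function $\psi\ge0$.

Fix $\lambda>0$. For $a\ge0$ define
\begin{equation}
H(a)=\max_{1\le\rho\le z}\Big(\lambda\rho+\frac{a^2}{\rho}\Big)=
\begin{cases}\lambda z+a^2/z, & a^2\le\lambda z,\\ \lambda+a^2, & a^2\ge\lambda z.\end{cases}
\label{H}
\end{equation}
The maximum is at an endpoint because the expression is convex in $\rho$. Let $w=w_\lambda$ be the smallest solution, with values in $[0,\infty]$, of the Riccati equation
\begin{equation}
\Phi(v):=I(v)\,w(v)=\int_0^vH(w(s))\,ds .
\label{ric}
\end{equation}
We show in Appendix~\ref{appA} that $w$ exists and is nondecreasing in $v$ and in $\lambda$.

\begin{theorem}
\label{cell}
Let $\Omega\subset M$ be open, with $\mu(\Omega)\le v<\mu(M)$ and $w(v)<\infty$, and let $\Gamma=\partial\Omega\cap M$. For every landscape obeying \eq{height} and every bounded Lipschitz function $f$,
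\begin{equation}
\int_\Omega\rho\,\big(|\nabla f|^2-\lambda f^2\big)\,d\mu+w(v)\int_\Gamma f^2\,d\sigma\ \ge\ 0 .
\label{key}
\end{equation}
\end{theorem}

\begin{proof}
Replacing $f$ by $|f|$, we may take $f\ge0$. For any $a\ge0$, expanding $\rho(|\nabla f|-af/\rho)^2\ge0$ and using \eq{H} gives
\begin{equation}
\rho\,\big(|\nabla f|^2-\lambda f^2\big)\ \ge\ 2af|\nabla f|-H(a)f^2 .
\label{point}
\end{equation}
The landscape does not appear on the right. For $\tau>0$ put
\[
m(\tau)=\mu(\Omega\cap\{f>\tau\}),\qquad p(\tau)=\sigma(\Omega\cap\{f=\tau\}),\qquad e(\tau)=\sigma(\Gamma\cap\{f\ge\tau\}).
\]
We choose $a(x)=w(m(f(x)))$, with $w(0)=0$. Transplanting a model function to the level sets in this way is the idea of Bossel and Daners \cite{bossel,daners}. Here it is applied to an arbitrary $f$, so no regularity of eigenfunctions or of $V$ is needed.

The boundary in $M$ of the open set $\Omega\cap\{f>\tau\}$ lies in the union of the two sets measured by $p$ and $e$. Hence $p+e\ge I(m)$ whenever $m>0$. The coarea formula and $w(v)\ge w(m(\tau))$ now give
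\begin{equation}
\int_\Omega2af|\nabla f|\,d\mu+w(v)\int_\Gamma f^2d\sigma
\ \ge\int_0^\infty2\tau\,w(m)\,(p+e)\,d\tau\ \ge\int_0^\infty2\tau\,\Phi(m(\tau))\,d\tau .
\label{gain}
\end{equation}
Next let $f^*$ be the decreasing rearrangement of $f|_\Omega$ on $(0,\mu(\Omega))$. It satisfies $m(f^*(s))\le s$, and $f^*(s)>\tau$ exactly when $s<m(\tau)$. Since $H$ and $w$ are nondecreasing, \eq{ric} gives
\begin{equation}
\int_\Omega H(a)f^2d\mu\ \le\int_0^{\mu(\Omega)}H(w(s))\,f^*(s)^2\,ds=\int_0^\infty2\tau\,\Phi(m(\tau))\,d\tau<\infty .
\label{loss}
\end{equation}
Subtracting \eq{loss} from \eq{gain} and using \eq{point} proves \eq{key}.
\end{proof}

We add \eq{key} for $\Omega_1$ and $\Omega_2$ and use $\rho\ge1$ on $\Sigma$. The result is
\begin{equation}
\kappa\ge w_\lambda(v_1)+w_\lambda(v_2)\quad\Longrightarrow\quad\Lambda(\kappa)\ge\lambda .
\label{decay}
\end{equation}
For an enclosed habitat the term $w_\lambda(v_2)$ is absent, here and below.

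\subsection{The slowest landscape}
\label{slow}
Take $r=\pm x_1$ in the box and in the harmonic confinement, and $r=|x|$ in example (iii). The sets $\{r<s\}$ give equality in \eq{iso}. Their volume $v(s)$ therefore has derivative $h(s):=I(v(s))$. Regarded as a function of $r$, $w$ satisfies
\begin{equation}
(hw)'=h\,H(w).
\label{ricr}
\end{equation}
Let $\Omega=\{r<r_0\}$, and suppose first that $w(r_0)<\infty$. We choose
\begin{equation}
V=\begin{cases}0&\text{where } w^2<\lambda z,\\ V_0&\text{where } w^2\ge\lambda z,\text{ and on }\Gamma,\end{cases}
\qquad f(r)=\exp\int_r^{r_0}\frac{w}{\rho}\,ds .
\label{square}
\end{equation}
Because $w$ is monotone, this is one flat well with one square barrier next to the trap. It realizes the maximum in \eq{H}, and $f'=-wf/\rho$. Thus
\begin{equation}
h\rho\,(f'^2-\lambda f^2)=-h\big(2wff'+H(w)f^2\big)=-(hwf^2)' .
\label{ident}
\end{equation}
The product $hwf^2$ vanishes at the lower end of the range of $r$. In the harmonic case this holds because $f$ grows at most exponentially. Integrating \eq{ident} shows that \eq{key} is an equality.

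If $w^2<\lambda z$ all the way to $r_0$, the barrier in \eq{square} has zero width. The same $f$ shows that equality is then approached by barriers of small positive width.

Suppose now that $w$ diverges at some $r_1\le r_0$. We use the same landscape and $f=\exp(-\int^r w/\rho)$ for $r<r_1$. This function solves the linear equation $(h\rho f')'+\lambda h\rho f=0$, so $f$ and $\rho f'$ have finite limits at $r_1$. As $w=-\rho f'/f$ diverges, $f(r_1)=0$. Extending $f$ by zero and integrating \eq{ident}, we get a nonnegative function with
\begin{equation}
f|_\Gamma=0,\qquad \int_\Omega\rho\,(|\nabla f|^2-\lambda f^2)\,d\mu=0 .
\label{null}
\end{equation}

\section{Trapping reaction for a growing population}
\label{growth}
Let $N(t)=\int u\,dx$ be the total population and $\lambda$ the growth rate.

\subsection{Trapping with linear growth}
For $F=\lambda u$ we have $N(t)=N(0)e^{\lambda t}S(t)$. Define
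\begin{equation}
\kappa_c=\sup_f\frac{\G(f)}{\int_\Sigma\rho f^2d\sigma},\qquad
\G(f)=\int\rho\,(\lambda f^2-|\nabla f|^2)\,d\mu,
\label{kc}
\end{equation}
where the supremum is over trial functions that do not vanish identically on $\Sigma$. If a nonzero $f\ge0$ vanishes on $\Sigma$ and has $\G(f)\ge0$, then $\kappa_c=\infty$. The reason is that for $f+\epsilon$ the numerator is at least $2\epsilon\lambda\ip{f,1}$, while the denominator is of order $\epsilon^2$.

It follows that $\Lambda(\kappa)\ge\lambda$ exactly when $\kappa\ge\kappa_c$. The population grows exponentially for $\kappa<\kappa_c$ and stays bounded for $\kappa\ge\kappa_c$. When the spectrum is discrete, as in a bounded habitat, it decays exponentially for $\kappa>\kappa_c$. Otherwise the ground state would vanish on $\Sigma$ and have $\G=0$.

\begin{theorem}
\label{main}
In every dimension, for every landscape of height at most $V_0$ and every trap that divides the habitat into volumes $v_1$ and $v_2$,
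\begin{equation}
\boxed{\ \kappa_c\ \le\ w_\lambda(v_1)+w_\lambda(v_2)\ }
\label{bound}
\end{equation}
with $w_\lambda$ given by Eqs.~(\ref{H}) and (\ref{ric}). In the box, in a harmonic confinement and for enclosed habitats, the right side is the largest possible threshold for all $\lambda$, $V_0$ and volumes. It is attained by a point, a plane and a sphere respectively, with the square barrier of \eq{square}.
\end{theorem}

\begin{proof}
The bound is \eq{decay}. If its right side is finite, we use \eq{square} on each side of the trap. The functions $f$ equal 1 on $\Sigma$, where $\rho=1$, so they join into one trial function. By \sect{slow}, its quotient in \eq{kc} is $w(v_1)+w(v_2)$. If the right side is infinite, the function in \eq{null} gives $\kappa_c=\infty$.
\end{proof}

\subsection{Trapping with logistic growth}
For $F=\lambda u(1-u/\bar u)$, the same $\kappa_c$ is the exact threshold:
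\begin{equation}
N(t)\to0\ \text{ if }\kappa\ge\kappa_c,\qquad
\liminf_{T\to\infty}\frac1T\int_0^TN\,dt>0\ \text{ if }\kappa<\kappa_c .
\label{logistic}
\end{equation}
Theorem~\ref{main} therefore applies without change. This principle is standard in bounded smooth habitats \cite{cc}. We give a proof that covers rough landscapes and unbounded habitats. The comparison principle gives $0\le f\le Ce^{\lambda t}$. Taking $g=1$ in \eq{weak} gives $N'\le\lambda N$, and so
\begin{equation}
N(T)\le e^\lambda\int_{T-1}^TN\,dt .
\label{back}
\end{equation}

Let $\kappa\ge\kappa_c$. Taking $g=f$, and using $\Lambda\ge\lambda$ and H\"older's inequality, we find
\[
\frac12\frac d{dt}\ip{f,f}\le-\frac\lambda{\bar u}\int\rho^2f^3e^{-U}d\mu
\le-\frac{\lambda}{\bar u}\,N^3\Big(\int\rho^{1/2}e^{-U/2}dx\Big)^{-2}.
\]
Thus $\int_0^\infty N^3dt<\infty$, and $N\to0$ by \eq{back}.

Let $\kappa<\kappa_c$. Choose a bounded trial function $\psi$ with $\eta:=\lambda\ip{\psi,\psi}-Q(\psi,\psi)>0$, and take $g=\psi^2/(f+\epsilon)$. Then $\nabla f\cdot\nabla g\le|\nabla\psi|^2$ and $fg\le\psi^2$, so
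\[
\frac d{dt}\ip{\psi^2,\log(f+\epsilon)}\ \ge\ -Q(\psi,\psi)+\lambda\Big\langle\psi^2,\frac f{f+\epsilon}\Big\rangle-CN .
\]
The integral of the right side is bounded below uniformly in $\epsilon$, and $f$ starts above a positive constant. Hence $f>0$ almost everywhere on $\{\psi\neq0\}$ at every time. We integrate, let $\epsilon\to0$ and use $\log f\le f$ to obtain
\[
C'N(T)+C\int_0^TN\,dt\ \ge\ \eta T-C''.
\]
Together with \eq{back}, this proves \eq{logistic}.

\section{Explicit results}
\label{explicit}
Throughout this section $k=\sqrt\lambda$ and $\theta=\arctan e^{-V_0/2}$.

\subsection{Double well in a box}
\label{box}
Let the trap be at the origin. The landscape need not be even. On each side let $r$ be the distance from the wall, and let $y_\pm$ solve
\begin{equation}
y'=\lambda\rho+y^2/\rho,\qquad y(0)=0 .
\label{y}
\end{equation}
The identity $\rho(f'^2-\lambda f^2)+(yf^2)'=\rho(f'+yf/\rho)^2$ turns \eq{kc} into the Sturm--Liouville formula
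\begin{equation}
\kappa_c=\frac{y_+(\beta)+y_-(\beta)}{\rho(0)} .
\label{exact}
\end{equation}
If either solution diverges at some $r\le\beta$, then $\kappa_c=\infty$, as in \eq{null}.

For a square double well with barrier half-width $\alpha$ and well width $L$, and before the first divergence, this reads
\[
\kappa_c=2k\,\frac{z\sin kL\cos k\alpha+\cos kL\sin k\alpha}{\cos kL\cos k\alpha-z\sin kL\sin k\alpha}.
\]
It is the eigenvalue equation of \cite{bk}, whose rate $\kappa'$ corresponds to our $\kappa$. The threshold given there is recovered by expanding the numerator and the denominator to first order in $\lambda$.

\begin{theorem}
\label{range}
For every landscape of height at most $V_0$ we have $\kappa_{\min}\le\kappa_c\le\kappa_{\max}$, where
\begin{equation}
\kappa_{\max}=\begin{cases}
2zk\tan k\beta,& k\beta\le\theta,\\
2k\cot(2\theta-k\beta),& \theta\le k\beta<2\theta,\\
\infty,& k\beta\ge2\theta,
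\end{cases}
\label{kmax}
\end{equation}
and
\begin{equation}
\kappa_{\min}=\begin{cases}
(2k/z)\tan k\beta,& k\beta\le\pi/4,\\
2k\exp(2k\beta-\pi/2-V_0),& \pi/4\le k\beta\le\pi/4+V_0/2,\\
2k\tan(k\beta-V_0/2),& \pi/4+V_0/2\le k\beta<(\pi+V_0)/2,\\
\infty,& k\beta\ge(\pi+V_0)/2 .
\end{cases}
\label{kmin}
\end{equation}
Both bounds are optimal. For $\theta<k\beta<2\theta$, the only landscape that attains $\kappa_{\max}$, up to null sets, is the square double well with $L=\theta/k$ and $\alpha=\beta-L$.
\end{theorem}

\begin{proof}
The solution of $w'=H(w)$, $w(0)=0$, is $zk\tan kr$ until $w=k\sqrt z$, which happens at $kr=\theta$. After that it is $k\cot(2\theta-kr)$. Theorem~\ref{main} gives \eq{kmax}.

By \eq{y}, $y$ is strictly increasing and needs a distance at least $\int_0^y da/H(a)$ to reach the value $y$. Equality holds only if $\rho$ realizes the maximum in \eq{H} almost everywhere. The maximizer is unique except at $a^2=\lambda z$, which proves uniqueness.

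The minimum of $\lambda\rho+a^2/\rho$ over $\rho\in[1,z]$ is $\lambda+a^2$ for $a\le k$, $2ka$ for $k\le a\le zk$, and $\lambda z+a^2/z$ for $a\ge zk$. With this right side, the solution $\underline y$ of \eq{y} equals in turn
\[
k\tan kr,\qquad k\,e^{2kr-\pi/2},\qquad zk\tan(kr-V_0/2).
\]
Since $y_\pm\ge\underline y$ and $\rho(0)\le z$, \eq{exact} gives \eq{kmin}. Equality holds for $\rho=\min\{z,\max\{1,\underline y/k\}\}$ with $\rho(0)=z$.
\end{proof}

The landscape that attains $\kappa_{\min}$ is a funnel, made of a plateau, a ramp of slope $2k$ and a flat floor. In the first two ranges the floor shrinks to a notch at the trap. The same sequence of pieces minimizes the mean first passage time \cite{chupeau}.

Theorem~\ref{range} says everything that $\beta$ and $V_0$ determine about extinction under logistic growth. For $\kappa\ge\kappa_{\max}$ the population dies out in every landscape. For $\kappa<\kappa_{\min}$ it survives in every landscape. In between, the outcome depends on the shape.

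\eq{kmax} also holds in any convex domain in $\R^d$ that lies in $|x_1|<\beta$ and is symmetric about the trap plane $x_1=0$, with $U=0$ and any $V$ obeying \eq{height}. To see this, apply \eq{key} on each chord perpendicular to the plane and integrate.

\subsection{Harmonic confinement and enclosed habitats}
In examples (ii) and (iii), \eq{ricr} becomes, respectively,
\[
w'=H(w)+Kr\,w,\quad w(-\infty)=0,\qquad\qquad w'=H(w)-\frac{d-1}{r}\,w,\quad w(0)=0 .
\]
On each branch of $H$, the substitution $w=-\rho f'/f$ gives Hermite's equation in the first case and Bessel's equation in the second. The first equation does not contain $d$. For instance, any trap that bisects a strongly convex confinement has $\kappa_c\le2w|_{r=0}$, in any dimension and however many routes cross it.

We can now compare with the earlier bounds. The Holley--Stroock argument replaces $\rho$ by 1 in $Q$ and by $z$ in $\ip{f,f}$. Combined with the optimal results for $V=0$ \cite{bossel,daners,cg}, it gives \eq{bound} with $H(a)$ replaced by $\lambda z+a^2$. Since
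\[
H(a)<\lambda z+a^2\qquad\text{for all }a>0,
\]
\eq{ric} shows that our bound is strictly smaller whenever it is finite. It is also finite over a larger range of growth rates. In the box, the earlier bound becomes infinite at $k\beta=\pi/(2\sqrt z)$, and ours only at $k\beta=2\theta$.

\subsection{Relaxation between the wells}
Without a trap, the wells equilibrate at the rate
\[
\gamma=\inf_f\frac{\int\rho|\nabla f|^2d\mu}{\min_c\ip{f-c,f-c}} .
\]
The Holley--Stroock argument gives $\gamma\ge K/z$ in example (ii). With the Payne--Weinberger inequality \cite{pw}, it gives $\gamma\ge\pi^2/(z\ell^2)$ in a convex domain of diameter $\ell$. The perfect trap limit of our method gives the optimal constants.

\begin{theorem}
\label{gap}
Let $V$ obey \eq{height}.
\begin{enumerate}
\item[(a)] In example (ii), $\gamma\ge\lambda_*:=\sup\{\lambda:\ w_\lambda(1/2)<\infty\}$. This is optimal in every dimension, and
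\begin{equation}
\frac{K}{B}\,\frac{z}{(1+z)^2}\ \le\ \lambda_*\ \le\ \frac{K}{Bz},\qquad
B=\max_{a>0}\int_0^ae^{x^2/2}dx\int_a^\infty e^{-x^2/2}dx .
\label{muck}
\end{equation}
\item[(b)] If $M$ is convex with diameter $\ell$ and $U$ is smooth and convex, then
\begin{equation}
\gamma\ \ge\ \frac{16}{\ell^2}\arctan^2e^{-V_0/2}.
\label{PW}
\end{equation}
Equality holds for the square double well in a box with $\alpha=L$.
\end{enumerate}
\end{theorem}

Here $B\approx0.479$ is the Muckenhoupt constant \cite{muck} of the Gaussian half-line. For high barriers, (a) improves the earlier bound by the factor $1/B$ and (b) by the factor $16/\pi^2$, and neither factor can be increased. For an interval with $U=0$, \eq{PW} is equivalent to the inequality of Piccinini and Spagnolo \cite{ps}. We prove (b) in Appendix~\ref{appB}.

\begin{proof}[Proof of (a)]
Let $\lambda<\lambda_*$ and let $c$ be a $\mu$-median of $f$. Apply \eq{key} to $f-c$ on the sets $\{f>c\}$ and $\{f<c\}$. Each has volume at most $1/2$, and the boundary terms vanish. Adding the two inequalities gives $\gamma\ge\lambda$.

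For $\lambda>\lambda_*$, take harmonic $U$ and the landscape and function of \eq{null} on $\{x_1<0\}$. Extend $V$ evenly and $f$ oddly. This gives $\gamma\le\lambda$, so $\lambda_*$ is optimal.

For the upper bound in \eq{muck}, take harmonic $U$ and a square barrier on $|x_1|<a/\sqrt K$. Use the odd function with $f'=e^{Kx_1^2/2}$ on the barrier and $f'=0$ outside. Keep only the wells in the denominator and optimize over $a$.

For the lower bound, put $p=1+1/z$. Let $v_0>0$ be the volume at which $w^2$ reaches $\lambda z$. If there is none below $1/2$, then $w(1/2)<\infty$ already. Otherwise, by \eq{H}, $\Phi'\le p\lambda z$ before $v_0$ and $\Phi'\le p\,\Phi^2/I^2$ after it. For $v_0\le v\le1/2$ we therefore have
\[
\frac1{\Phi(v)}\ \ge\ \frac1{p\lambda zv_0}-p\int_{v_0}^{1/2}\frac{ds}{I(s)^2}\ \ge\ \frac1{v_0}\Big(\frac1{p\lambda z}-\frac{pB}{K}\Big).
\]
The last step follows by substituting $s=\int_x^\infty\varphi$. Hence $w(1/2)<\infty$ whenever $\lambda<K/(p^2zB)$.
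\end{proof}

\section{Conclusion}
We have found the largest trapping rate that can be needed to eliminate a population in a landscape of given height. It is given by the Riccati equation (\ref{ric}) in any dimension, for linear and logistic growth. In a box, in a harmonic confinement and in an enclosed habitat, no arrangement of wells, routes or trap shape protects the population better than a flat well behind a square barrier. The square double well of \cite{bk} is thus the extremal case of its class. In a box we obtained the full range of thresholds and a comparison of survival probabilities at all times. The same method gave optimal relaxation rates.

Two limitations remain. For a confinement whose isoperimetric sets are not parallel to one another, \eq{bound} holds but need not be attained. The comparison at all times has been proved only in one dimension.

\appendix
\section{Construction of the Riccati solution}
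\label{appA}
Set $w_0=0$ and
\[
w_{n+1}(v)=\frac{v}{I(v)}\cdot\frac1v\int_0^vH(w_n(s))\,ds .
\]
If $w_n$ is nondecreasing, both factors are nondecreasing, and hence so is $w_{n+1}$. Since $H$ increases with $a$ and $\lambda$, the sequence increases with $n$ and $\lambda$. It also stays below any nonnegative $\bar w$ that satisfies $I\bar w\ge\int_0^vH(\bar w)$. By monotone convergence, its limit is the smallest solution of \eq{ric}.

In examples (i)--(iii), $v/I(v)\to0$ as $v\to0$. Then $\bar w=2\lambda zv/I(v)$ is such an upper bound for small $v$. So $w$ is finite near zero and $w(0^+)=0$.

Where $w$ is finite, $\Phi'=H(\Phi/I)$, and the right side is locally Lipschitz in $\Phi$. If the interval of finiteness ends at $v_*<\mu(M)$, then $w\to\infty$ as $v\uparrow v_*$. Otherwise the differential equation could be continued past $v_*$, and the continuation would bound every $w_n$.

\section{Derivation of the bound for convex habitats}
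\label{appB}
Let $\lambda<16\theta^2/\ell^2$, and let $f$ be a trial function with $\int\rho f\,d\mu=0$. We use the localization theorem in the form given by Klartag \cite[Theorem 1.2]{klartag}. On a bounded convex domain with smooth convex $U$, let an integrable function have $\mu$-integral zero. Then $\mu$ is a mixture of point masses and of measures $e^{-\Psi(x)}dx$ on open segments, with $\Psi$ smooth and convex, and the function has integral zero against almost every one of them.

We apply this to $\rho f$. At the point masses $f=0$. It is therefore enough to consider a segment $(0,\ell')$ with $\ell'\le\ell$ and weight $h=e^{-\Psi}$, and to find $x_0$ such that
\begin{equation}
\int_0^{\ell'}\rho\,(g'^2-\lambda g^2)\,h\,dx\ge0\qquad\text{whenever }g(x_0)=0 .
\label{hardy}
\end{equation}
Indeed, we can then take $g=f-f(x_0)$, and $\int\rho g^2h\ge\int\rho f^2h$ because $\int\rho fh=0$. We prove \eq{hardy} by comparison with exponential weights, as is done for $V=0$ in \cite{fnt}.

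For real $c$, let $T(c)\in(0,\infty]$ be the distance at which the solution of $a'=H(a)+ca$, $a(0)=0$, diverges. The function $T$ is nonincreasing and lower semicontinuous, and $T(0)=2\theta/k$ by \sect{box}. If $H(a)-|c|a$ vanishes for some $a>0$, then $T(-|c|)=\infty$. Otherwise
\[
T(c)+T(-c)=\int_0^\infty\Big(\frac1{H(a)+ca}+\frac1{H(a)-ca}\Big)da\ \ge\ 2T(0).
\]
In both cases $T(c)+T(-c)>\ell'$. The open sets $\{x:x<T(\Psi'(x))\}$ and $\{x:\ell'-x<T(-\Psi'(x))\}$ therefore cover $(0,\ell')$. The first contains the points near $0$ and the second those near $\ell'$. Since the interval is connected, they share a point $x_0$.

Put $c=\Psi'(x_0)$. The solution $a$ is finite and nonnegative on $[0,x_0]$. Convexity gives $\Psi'\le c$ there, so $(ha)'\ge hH(a)$. As in \eq{point},
\[
h\rho\,(g'^2-\lambda g^2)\ \ge\ -ha\,(g^2)'-hH(a)g^2\ \ge\ -(hag^2)' .
\]
The integral of the right side over $(0,x_0)$ is nonnegative, because $g(x_0)=0$. The interval $(x_0,\ell')$ is treated by reflection, with $-c$ in place of $c$. This proves \eq{hardy}, and hence \eq{PW}.

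Finally, take the square double well with $\alpha=L=\ell/4$ and $k=4\theta/\ell$. Let $f$ be the odd continuous function that equals $\sin kx$ on the barrier and is proportional to $\cos k(\ell/2-x)$ in the right well. The flux $\rho f'$ is continuous because $\cot\theta=z\tan\theta$. So $f$ is an eigenfunction with eigenvalue $16\theta^2/\ell^2$, and \eq{PW} is an equality.

\end{document}
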